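\documentclass[prd,twocolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\begin{document}

\title{Thermal masses and temperature-independent Hamiltonians for the gluon plasma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the statistical mechanics of quasiparticle models, in which the gluon plasma is an ideal gas with a temperature-dependent mass. Brau and Buisseret proposed a formulation that keeps the ideal-gas forms of both energy and entropy, but its nonlinear differential equation prevented them from applying it to lattice data. We solve this formulation exactly. An equation of state admits such a description if and only if its pressure lies below the Stefan-Boltzmann one, and the mass is then unique, with no integration constant. The same holds at nonzero chemical potential, where energy, entropy and charge all keep their ideal forms without any integrability condition. We then construct an explicit temperature-independent Hamiltonian and prove that its ordinary Gibbs states reproduce the equation of state, first-order transition included, as well as the quasiparticle distribution. The construction also covers the model of Gorenstein and Yang, even when the mass is not monotonic. The two other standard formulations admit no such Hamiltonian: Matched to SU(3) lattice data, each of them violates the Gibbs inequality in some range of temperatures. Finally, the abundance of glueballs is no longer a free function. With the masses proposed earlier, the two lightest states carry less than 9\% of the entropy at $T_{\text{c}}$.
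\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

\subsection{Generalities and lattice data}

When SU(3) Yang-Mills theory is heated beyond a critical temperature $T_{\text{c}}$, a dilute gas of glueballs turns into a gluon plasma. This is the simplest relative of the quark-gluon plasma, and its equation of state is accurately known from lattice computations~\cite{boyd,bors,gp,ghpv}. The transition is of first order. The entropy density $s$ jumps from $0.2928(38)\,T_{\text{c}}^3$ to $1.471(16)\,T_{\text{c}}^3$, while the pressure is only $p\simeq0.018\,T_{\text{c}}^4$~\cite{ghpv}. At higher temperatures, $s$, $p$ and the energy density $e=Ts-p$ slowly approach their Stefan-Boltzmann (SB) values from below~\cite{gp}. We set $\hbar=c=k_B=1$.

\subsection{Quasiparticle models}

These data are commonly described by an ideal gas of transverse gluons with a thermal mass $m(T)$. The Hamiltonian then depends on temperature, and the ideal-gas formulas contradict the laws of thermodynamics. One can restore consistency by keeping the ideal form of the pressure~\cite{golo}, of the entropy~\cite{gy}, or of the energy~\cite{bann}, and correcting the other two quantities. General consistency conditions are given in Ref.~\cite{biro}, and Gardim and Steffens have embedded the three choices in a continuous family~\cite{gs}.

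Brau and Buisseret~\cite{bb} found a fourth possibility. Energy and entropy both keep their ideal forms, but the multiplier $\beta$ of the distribution is no longer $1/T$. It obeys a nonlinear differential equation whose coefficients contain the unknown $m(T)$. For this reason the formulation was solved in Ref.~\cite{bb} only for a classical toy model, and the lattice data were analyzed with the older schemes. The same work proposed that the plasma is rich in glueballs up to $1.13\,T_{\text{c}}$.

The problem is harder at nonzero chemical potential. If entropy and charge are both to keep their ideal forms, the mass must obey a flow equation~\cite{pks} or, when it depends on momentum, an integro-differential equation~\cite{ma,qian}. The recent model of Ref.~\cite{kadam} avoids this constraint by keeping only the entropy ideal. It needs a reference pressure as additional input, and its baryon density receives a correction of about 30\% at $T=200$~MeV.

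Behind these prescriptions lies a more basic question. A physical system has a single Hamiltonian, the same at all temperatures. Which formulations describe the Gibbs states of such a Hamiltonian? The scheme of Ref.~\cite{gy} is usually read as a mean-field theory with a potential $B(m)$, and it has been preferred on formal grounds~\cite{qian}. That reading requires a monotonic $m(T)$, however, whereas the gluon mass has a minimum. We know of no previous construction that covers this case or the formulation of Ref.~\cite{bb}.

After recalling some properties of the ideal gas in Sec.~\ref{sec:gas}, we answer this question in Sec.~\ref{sec:stat}. We first solve the formulation of Ref.~\cite{bb} for an arbitrary equation of state. We then give a temperature-independent Hamiltonian, Eq.~(\ref{fixed}), for every formulation that preserves the entropy, and prove that it has the required thermodynamic limit. The extension to nonzero chemical potential follows. In Sec.~\ref{sec:plasma} we extract the gluon mass and show that the formulations of Refs.~\cite{golo,bann} cannot be realized in this way. Glueballs are discussed in Sec.~\ref{sec:glue}, and conclusions are drawn in Sec.~\ref{sec:conc}.

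Several ingredients are borrowed. Energy-dependent Hamiltonians are familiar from projection methods~\cite{fesh}. An implicit equation like Eq.~(\ref{fixed}) serves as a matching condition in quasiparticle kinetic theory~\cite{kin}. Our counting arguments are the standard ones of large-deviation theory~\cite{touch}. All the numbers below follow from published results and tabulated Bessel functions, without any fit or simulation.

\section{Ideal quantum gas of bosons}
\label{sec:gas}

\subsection{Constant mass}

Let $\epsilon(k)=\sqrt{k^2+m^2}$ and $q(x)=(\mathrm{e}^x-1)^{-1}$. For $d$ degrees of freedom ($d=16$ for gluons) we define
\begin{equation}
\psi(\beta,m)=-\frac{d}{2\pi^2}\int_0^\infty dk\,k^2\ln\left(1-\mathrm{e}^{-\beta\epsilon}\right).
\end{equation}
The ideal-gas quantities are $e_0=-\partial_\beta\psi$, $p_0=\psi/\beta$ and $s_0=\beta e_0+\psi$. Mode by mode, they decrease strictly with $\beta$ and with $m$, and they vanish when $m\to\infty$. We also need the scalar density
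\begin{equation}
\sigma=-\partial_m p_0=\frac{d}{2\pi^2}\int_0^\infty dk\,k^2\,\frac{m}{\epsilon}\,q(\beta\epsilon).
\end{equation}
The combinations $\hat e=\beta^4e_0$, $\hat p=\beta^4p_0$ and $\hat s=\beta^3s_0=\hat e+\hat p$ depend only on $A=\beta m$:
\begin{equation}
\label{bessel}
\hat p=\frac{dA^2}{2\pi^2}\sum_{l\geq1}\frac{K_2(lA)}{l^2},\quad
\hat s=\frac{dA^3}{2\pi^2}\sum_{l\geq1}\frac{K_3(lA)}{l}.
\end{equation}

It is convenient to regard the entropy as a function of the energy density $u$ of the gas,
\begin{equation}
\label{Sigma}
\Sigma(u,m)=\min_{\beta>0}\,[\beta u+\psi(\beta,m)].
\end{equation}
The minimum is reached at the unique $\beta$ for which $e_0(\beta,m)=u$. Thus $\Sigma=s_0$ and
\begin{equation}
\label{dSigma}
d\Sigma=\beta\,(du-\sigma\,dm).
\end{equation}
The function $\Sigma$ is continuous for $u>0$, $m\geq0$, and smooth for $m>0$. At fixed $u$, it decreases strictly with $m$, starting from
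\begin{equation}
\label{SB}
\Sigma(u,0)=\frac43\left(\frac{d\pi^2}{30}\right)^{1/4}u^{3/4}.
\end{equation}
Its limit for $m\to\infty$ is zero, because Eq.~(\ref{Sigma}) bounds this limit by $\beta u$ for every $\beta>0$.

\subsection{Finite volume}
\label{ssec:vol}

We enclose the gas in a cube of volume $V=L^3$ with Dirichlet boundary conditions. A basis state $j$ of the Fock space is a set of occupation numbers $n_k$, with energy
\begin{equation}
H_j(m)=\sum_k n_k\sqrt{k^2+m^2},
\end{equation}
where the sum includes the internal indices. Its ideal-gas probability is $\rho_j=\mathrm{e}^{-\beta H_j}/{\cal Z}_0$. Now $\ln{\cal Z}_0$ is a lower Riemann sum of a decreasing function of $k$, so that
\begin{equation}
\label{riemann}
\ln{\cal Z}_0\leq V\psi,\qquad \lim_{V\to\infty}V^{-1}\ln{\cal Z}_0=\psi .
\end{equation}

Let $\Omega(u,m)$ be the number of states with $H_j(m)\leq Vu$. Clearly $\Omega\leq \mathrm{e}^{\beta Vu}{\cal Z}_0$ for every $\beta$. For a lower bound, choose $\beta$ such that $e_0=u-\delta$. The variance of the energy is $O(V)$, so for large $V$ the states with $u-2\delta\leq H_j/V\leq u$ have total probability at least $1/2$. Each of them has $\rho_j\leq \mathrm{e}^{-\beta V(u-2\delta)}/{\cal Z}_0$, hence $\ln\Omega\geq V\Sigma(u-2\delta,m)+o(V)$. Letting $\delta\to0$, we obtain
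\begin{equation}
\label{count}
\Omega\leq \mathrm{e}^{V\Sigma(u,m)},\qquad \lim_{V\to\infty}V^{-1}\ln\Omega=\Sigma(u,m).
\end{equation}

The momentum distribution is probed by the observables
\begin{equation}
\label{X}
X_j=\frac1V\sum_k\phi(k)\,n_k,
\end{equation}
where $\phi$ is continuous and $|\phi|\leq C(1+k)$. For $m>0$ and small $t$, the function $V^{-1}\ln\sum_j\rho_j\mathrm{e}^{tVX_j}$ is again a Riemann sum. Its limit is differentiable at $t=0$, with derivative
\begin{equation}
X_0=\frac{d}{2\pi^2}\int_0^\infty dk\,k^2\phi(k)\,q(\beta\epsilon).
\end{equation}
By the exponential Chebyshev inequality, for every $\gamma>0$ there is a $c>0$ such that, for large $V$,
\begin{equation}
\label{self}
\sum_{j:\,|X_j-X_0|>\gamma}\rho_j\leq \mathrm{e}^{-cV}.
\end{equation}
These results hold, with the same proofs, for a finite mixture of bosons and fermions.

\section{Statistical mechanics with a thermal mass}
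\label{sec:stat}

\subsection{General formalism}
\label{ssec:gen}

An equation of state will be a function $s(e)$ that is increasing, concave and continuously differentiable for $e>0$, with $s(0^+)=0$. We assume that $1/T=s'(e)$ takes all positive values. The pressure is
\begin{equation}
\label{legendre}
p(T)=\max_e\,[Ts(e)-e].
\end{equation}
A first-order transition is a straight segment of $s(e)$. At any other temperature the maximum is reached at a single point $e_T$.

A quasiparticle formulation assigns values $\beta$ and $m$ to each point of the equation of state, and writes
\begin{equation}
\label{UW}
e=e_0(\beta,m)+U,\qquad s=s_0(\beta,m)+W.
\end{equation}
The four formulations of the introduction are
\begin{equation}
\begin{array}{lll}
\text{Model 1}:&\beta=1/T,&U=0,\\
\text{Model 2}:&\beta=1/T,&W=0,\\
\text{Model P}:&\beta=1/T,&U=TW,\\
\text{Model F}:&U=0,&W=0.
\end{array}
\end{equation}
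Models 1~\cite{bann} and 2~\cite{gy} are named as in Ref.~\cite{bb}. Model~P preserves the pressure~\cite{golo}, and Model~F is the form-preserving formulation of Ref.~\cite{bb}.

We say that a formulation is \emph{realized} by a temperature-independent Hamiltonian $\hat H$, acting on the Fock space of the quasiparticles, if the following holds when $V\to\infty$. At every temperature other than a transition temperature, the state proportional to $\mathrm{e}^{-\hat H/T}$ has energy density $e$ and entropy density $s$, and the mean of every observable (\ref{X}) tends to $X_0$. The last condition says that the quasiparticles really have the distribution $q(\beta\epsilon)$.

One necessary condition is immediate. Any density matrix obeys the Gibbs inequality $S\leq\beta\langle H(m)\rangle+\ln{\cal Z}_0$. Taking $\phi=\epsilon$ gives $\langle H(m)\rangle/V\to e_0$, hence $s\leq s_0$. A formulation can therefore be realized only if
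\begin{equation}
\label{gibbs}
W\leq0 .
\end{equation}

\subsection{Exact solution of Model F}
\label{ssec:sol}

In Ref.~\cite{bb}, the condition $ds=de/T$ is written as a differential equation for $f(\beta)=1/T$,
\begin{equation}
\label{ode}
\frac1T=\beta\left[1-\frac{\sigma\,dm/d\beta}{de/d\beta}\right]
=\beta\left[1-\sigma\frac{dm}{de}\right],
\end{equation}
in which the mass is a given function of $T=1/f(\beta)$. The difficulty disappears when $e$ is taken as the independent variable. The two conditions $U=W=0$ are then equivalent to
\begin{equation}
\label{solution}
\Sigma(e,m(e))=s(e),
\end{equation}
and, by Eq.~(\ref{dSigma}), the derivative of this relation is exactly Eq.~(\ref{ode}). Since $\Sigma$ decreases strictly from $\Sigma(e,0)$ to zero, Eq.~(\ref{solution}) has a solution $m>0$ if and only if $s(e)<\Sigma(e,0)$. The solution is unique, and it is continuously differentiable because $\partial_m\Sigma\neq0$.

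This condition can be expressed through the pressure. If it holds for all $e$, then $p(T)<T\Sigma(e_T,0)-e_T\leq p_{\text{SB}}(T)$. Conversely, suppose that $p<p_{\text{SB}}$ at all temperatures. Given $e$, choose $T$ such that $e_{\text{SB}}(T)=e$. Then
\begin{equation}
s(e)\leq\frac{e+p(T)}{T}<\frac{e+p_{\text{SB}}(T)}{T}=\Sigma(e,0).
\end{equation}

To make the solution explicit, let $R(A)=\hat s/\hat e^{3/4}$. By scaling, $R(A)=\Sigma(1,A\,\hat e^{-1/4})$, which decreases strictly to zero with $A$. Equation~(\ref{solution}) thus gives
\begin{equation}
\label{explicit}
A=R^{-1}\!\left(\frac{s}{e^{3/4}}\right),\quad
\beta=\left[\frac{\hat e(A)}{e}\right]^{1/4},\quad m=\frac A\beta .
\end{equation}

We have shown that \emph{Model F reproduces an equation of state with a positive mass if and only if $p<p_{\text{SB}}$ at all temperatures, and that its only solution is Eq.~(\ref{explicit})}. The mass at one point depends only on the values of $e$ and $s$ at that point.

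The choice of variable is essential. The function $m(e)$ determines the equation of state through Eq.~(\ref{solution}). The function $m(T)$ in general does not, even with the boundary condition proposed in Ref.~\cite{bb}, as we show in Appendix~\ref{app:ode}.

\subsection{Temperature-independent Hamiltonian}
\label{ssec:ham}

Consider now any formulation with $W=0$. Setting $u(e)=e-U(e)$, we have
\begin{equation}
\label{su}
s(e)=\Sigma(u(e),m(e)).
\end{equation}
We assume that $m$ and $u$ are positive and continuous for $e>0$, that $u\to0$ when $e\to0$, and that
\begin{equation}
\label{growth}
u\to\infty,\quad u=O(e),\quad m/u\to0\quad\text{for}\quad e\to\infty.
\end{equation}
No monotonicity is required.

Models F and 2 of the gluon plasma satisfy these assumptions. In Model F, $u=e$. In Model 2, the equation $s_0(1/T(e),m)=s(e)$ defines a positive continuous mass as long as $s<s_{\text{SB}}(T)$, and $u\leq Ts$ vanishes with $e$. The transition causes no discontinuity, since $T$ and $s$ are continuous functions of $e$. In both models, the approach to the SB limit gives $u/e\to1$ and $m=O(e^{1/4})$ at large $e$.

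We define $\hat H$ as the operator that is diagonal in the occupation numbers, with eigenvalues $Ve_j$, where
\begin{equation}
\label{def}
e_j=\inf\{e>0:\ H_j(m(e))\leq Vu(e)\}.
\end{equation}
This set is not empty, because of Eq.~(\ref{growth}) and of $H_j(m)\leq H_j(0)+m\sum_kn_k$. The vacuum has $e_j=0$. Any other state has $H_j\geq\pi/L$ and thus $e_j>0$. By continuity, its energy is the smallest root of
\begin{equation}
\label{fixed}
E=\sum_kn_k\sqrt{k^2+m^2(E/V)}+V\,U(E/V).
\end{equation}
The temperature of the heat bath appears nowhere in this definition. We now compute the ordinary partition function ${\cal Z}=\sum_j\mathrm{e}^{-Ve_j/T}$ and study the probabilities $P_j=\mathrm{e}^{-Ve_j/T}/{\cal Z}$.

First, we bound ${\cal Z}$ from below. By Eq.~(\ref{def}), every state counted in $\Omega(u(e),m(e))$ has $e_j\leq e$. Equations~(\ref{count}) and (\ref{su}) then give, for every $e>0$,
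\begin{equation}
\label{lower}
\ln{\cal Z}\geq V[s(e)-e/T]+o(V).
\end{equation}

Second, we bound ${\cal Z}$ from above. If $e_j$ lies in an interval $I$, then $H_j(\inf_Im)\leq V\sup_Iu$. The number $N_I$ of such states therefore satisfies
\begin{equation}
\label{upper}
\ln N_I\leq V\,\Sigma\big(\sup\nolimits_Iu,\ \inf\nolimits_Im\big).
\end{equation}
Fix $\eta>0$ and an integer $\Lambda$. We can cut $[0,\Lambda]$ into finitely many intervals $I=[a,b]$, independent of $V$, such that
\begin{equation}
\ln N_I\leq V[s(a)+\eta].
\end{equation}
For the first interval this follows from Eq.~(\ref{SB}) and $u\to0$. For the others it follows from Eq.~(\ref{su}) and uniform continuity. Each interval contributes at most $\exp V[s(a)-a/T+\eta]$ to ${\cal Z}$. For $I=[l,l+1]$ with $l\geq\Lambda$, Eqs.~(\ref{SB}) and (\ref{growth}) give $\ln N_I\leq CVl^{3/4}$. If $\Lambda$ is large enough, such an interval contributes at most $\mathrm{e}^{-Vl/2T}$, and the sum over $l$ is negligible. Since $\eta$ is arbitrary, comparison with Eqs.~(\ref{legendre}) and (\ref{lower}) yields
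\begin{equation}
\label{pressure}
\lim_{V\to\infty}\frac TV\ln{\cal Z}=p(T)\quad\text{for all }T>0.
\end{equation}

Suppose that $T$ is not a transition temperature, and include the points $e_T\pm\delta$ among the cuts. Outside this window, $s(a)-a/T$ stays below $p/T$ by a fixed amount. The probability that $|e_j-e_T|>\delta$ is thus exponentially small in $V$. Together with the bound on the tail, this gives $\langle\hat H\rangle/V\to e_T$. The entropy per unit volume, $(\langle\hat H\rangle/T+\ln{\cal Z})/V$, then tends to $s(e_T)$.

Third, we identify the distribution. Let $\beta$, $m$, $u$ and $s$ denote the values at $e_T$, and let $\rho_j$ be the corresponding ideal-gas probabilities. For any $m'>0$ one has $H_j(m)\leq\max(1,m/m')\,H_j(m')$. Taking $m'=m(e_j)$, we see that the states with $|e_j-e_T|\leq\delta$ obey $H_j(m)\leq V(u+\delta')$, where $\delta'\to0$ with $\delta$. For these states, Eqs.~(\ref{riemann}) and (\ref{pressure}) imply
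\begin{equation}
\rho_j\geq \mathrm{e}^{-V(s+\beta\delta')},\qquad
P_j\leq \mathrm{e}^{-V(s-\delta/T)+o(V)},
\end{equation}
and consequently
\begin{equation}
\label{compare}
P_j\leq\rho_j\,\mathrm{e}^{V(\beta\delta'+\delta/T)+o(V)}.
\end{equation}
Choose $\delta$ so small that $\beta\delta'+\delta/T<c/2$, with $c$ taken from Eq.~(\ref{self}). The event $|X_j-X_0|>\gamma$ is then exponentially improbable for $P_j$ too. Moreover, $k\geq\pi/L$ gives $|X_j|\leq C(1+L)\,u(e_j)$. The improbable states therefore do not contribute to the mean, and $\langle X\rangle\to X_0$.

This proves our main result: \emph{Under the assumptions stated after Eq.~(\ref{su}), every formulation with $W=0$ is realized by the temperature-independent Hamiltonian (\ref{fixed}).} For the gluon plasma, a single operator gives both phases and the latent heat.

\subsection{Excitations and meaning of $\beta$}
\label{ssec:exc}

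Let us compute the energy needed to add one quantum of momentum $k$ to a typical state. We suppose that $m(e)$ and $u(e)$ are continuously differentiable near $e_T$. The function
\begin{equation}
F_j(e)=u(e)-H_j(m(e))/V
\end{equation}
has its first zero at $e_j$, and the new quantum lowers it by $\epsilon(k)/V$. Its derivative is $u'-m'V^{-1}\sum_kn_k\,m/\epsilon$. The last sum is an observable of the type (\ref{X}), and its variation with $m$ is bounded by the particle density divided by $m$. With probability tending to one, $F_j'$ is thus uniformly close, near $e_T$, to
\begin{equation}
\label{slope}
u'-\sigma m'=\frac{s'}{\beta}=\frac1{\beta T}>0.
\end{equation}
The first zero therefore moves by $[\beta T\epsilon(k)+o(1)]/V$, and the excitation energy is
\begin{equation}
\label{omega}
\omega(k)=z\sqrt{k^2+m^2},\qquad z\equiv\beta T.
\end{equation}

The distribution $q(\beta\epsilon)$ is thus the usual $q(\omega/T)$. The ratio $z$ is an energy renormalization factor, of the kind that accompanies any energy-dependent Hamiltonian. In particular, Model F is compatible with the zeroth law: Two systems in contact have the same $T$, although their multipliers $\beta$ may differ.

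Equation~(\ref{omega}) also singles out Model 2. Among all formulations with $W=0$, it is the only one whose excitations have the relativistic dispersion relation. For this model, Eq.~(\ref{slope}) reduces to the Gorenstein-Yang condition $dU=-\sigma\,dm$. If $U$ were a potential $B(m)$, we would have $B'(m)=-\sigma(1/T,m)$ wherever $dm/dT\neq0$. Since $\sigma$ increases strictly with $T$, the same mass could not occur on both sides of a minimum. This is the obstruction mentioned in the introduction, and Eq.~(\ref{fixed}) is free from it.

\subsection{Nonzero chemical potential}
\label{ssec:mu}

We now add quarks and antiquarks carrying a conserved charge $N$, of density $n$. The species have masses $r_am$ with fixed positive ratios $r_a$, so that there is still a single unknown mass. Let $\psi(\beta,\alpha,m)$ be the limit of $V^{-1}\ln\text{Tr}\,\mathrm{e}^{-\beta H+\alpha N}$, and
\begin{equation}
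\label{Sigman}
\Sigma(e,n,m)=\inf_{\beta>0,\,\alpha}\,[\beta e-\alpha n+\psi].
\end{equation}
Let $e_F(n,m)$ be the energy density of the Fermi sea. As usual for an ideal gas, the infimum is reached at a unique point when $e>e_F$. There $\Sigma=s_0>0$ and
\begin{equation}
d\Sigma=\beta\,de-\alpha\,dn-\beta\sigma\,dm,
\end{equation}
where $\beta\sigma=-\partial_m\psi>0$. The entropy $\Sigma$ vanishes at $e=e_F$.

At fixed $e$ and $n$, $\Sigma$ again decreases continuously and strictly to zero with $m$. It reaches zero at a finite mass if $n\neq0$, and at infinity if $n=0$. Hence
\begin{equation}
\label{soln}
\Sigma(e,n,m(e,n))=s(e,n)
\end{equation}
has exactly one positive solution whenever $0<s<\Sigma(e,n,0)$. By the argument of Sec.~\ref{ssec:sol}, with $e$ replaced by $e-\mu n$ in the Legendre transform, this is the case everywhere if and only if $p(T,\mu)<p_{\text{SB}}(T,\mu)$ for all $T>0$ and all $\mu$. Differentiating Eq.~(\ref{soln}) gives
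\begin{equation}
\frac1T=\beta\,(1-\sigma\,\partial_em),\qquad
\frac\mu T=\alpha+\beta\sigma\,\partial_nm .
\end{equation}
The second relation resembles the shift of the chemical potential in vector mean-field models~\cite{sw}.

\emph{Any equation of state with $p<p_{\text{SB}}$ is thus reproduced by one mass function, with $e$, $s$ and $n$ all in their ideal-gas forms.} The Maxwell relation holds automatically, because $T$ and $\mu$ derive from the single function $s(e,n)$. No flow equation, correction to $n$, or boundary function is needed. In return, the data at $\mu=0$ do not predict those at $\mu\neq0$, as they do in Ref.~\cite{pks}. Appendix~\ref{app:mu} shows that this description is realized by a Hamiltonian that depends on neither $T$ nor $\mu$.

\section{Application to the gluon plasma}
\label{sec:plasma}

\subsection{General features of the thermal mass}

In this section, $m$, $\beta$ and $z$ refer to Model F. From $Ts=e+p$, $s/\beta=e+p_0$ and Eq.~(\ref{ode}), we obtain
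\begin{equation}
\label{zp}
z=\frac{e+p}{e+p_0},\qquad \sigma\frac{dm}{de}=\frac{p-p_0}{e+p}.
\end{equation}
The mass decreases where the true pressure is smaller than the kinetic pressure $p_0(\beta,m)$, and increases where it is larger.

The same sign controls the other formulations. The mass of Model 1 satisfies $e_0(1/T,m^{(1)})=e=e_0(\beta,m)$. Since $e_0$ decreases with both arguments, $m^{(1)}-m$ has the sign of $z-1$. The same is true of
\begin{equation}
W^{(1)}=\Sigma(e,m)-\Sigma(e,m^{(1)}).
\end{equation}
Furthermore, the mass of Model P satisfies $p=p_0(1/T,m^{(\text{P})})$, so that
\begin{subequations}
\begin{eqnarray}
\label{W1}
TW^{(1)}&=&p_0(1/T,m^{(\text{P})})-p_0(1/T,m^{(1)}),\\
TW^{(\text{P})}&=&e_0(1/T,m^{(1)})-e_0(1/T,m^{(\text{P})}).
\end{eqnarray}
\end{subequations}
Both $p_0$ and $e_0$ decrease with the mass, and these two differences have opposite signs. We conclude that
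\begin{equation}
\label{signs}
\text{sgn}\,\frac{dm}{de}=\text{sgn}\,(z-1)=\text{sgn}\,W^{(1)}=-\,\text{sgn}\,W^{(\text{P})}.
\end{equation}

In view of Eq.~(\ref{gibbs}), \emph{Model 1 cannot be realized where the mass (\ref{explicit}) increases, and Model P cannot be realized where it decreases}. In these regions they assign to the gluons more entropy than any state with the same occupation numbers can have. The excess would have to be carried by degrees of freedom absent from the model. At a stationary point of $m$, all four formulations coincide.

\subsection{Comparison with lattice data}

\begin{table}[t]
\caption{Ideal-gas functions for $d=16$, from Eq.~(\ref{bessel}).}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$A$&$\hat e$&$\hat p$&$\hat s$&$R$\\
\hline
1.0&4.684&1.375&6.059&1.903\\
1.2&4.466&1.262&5.728&1.865\\
4.7&0.883&0.135&1.018&1.118\\
4.8&0.830&0.125&0.956&1.099\\
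6.0&0.384&0.049&0.433&0.888\\
9.0&0.0441&0.0041&0.0482&0.501\\
\end{tabular}
\end{ruledtabular}
\end{table}

Both signs occur in the gluon plasma. Just above the transition, the data of Ref.~\cite{ghpv} give $e=1.453\,T_{\text{c}}^4$ and $s/e^{3/4}=1.111$. Interpolation in Table~\ref{tab} yields $A\simeq4.73$, and Eq.~(\ref{explicit}) leads to
\begin{equation}
z(T_{\text{c}}^+)\simeq0.88,\qquad m(T_{\text{c}}^+)\simeq5.4\,T_{\text{c}}.
\end{equation}
The inequality $z<1$ is insensitive to the lattice errors, since $p/e\simeq0.012$ whereas $p_0/e\simeq0.15$. Model P is therefore excluded near $T_{\text{c}}$.

At higher temperatures we use Eq.~(\ref{W1}). It says that $W^{(1)}/T^3=p/T^4-\hat p$, where $\hat p$ is evaluated at $\hat e=e/T^4$. To move away from the entries of Table~\ref{tab}, we note that
\begin{equation}
\label{lip}
0<\frac{d\hat p}{d\hat e}=\frac{\sigma}{T\partial_T\sigma-\sigma}<1,
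\end{equation}
because $\sigma/(mT^2)$ is a decreasing function of $m/T$. At $T=3.433\,T_{\text{c}}$, Ref.~\cite{gp} finds $e/T^4=4.674(18)$ and $p/T^4=1.467(7)$. The first line of the table gives $\hat p<1.375$, hence
\begin{equation}
W^{(1)}/T^3>0.09 .
\end{equation}
By Eq.~(\ref{lip}), the two lattice errors added linearly amount to less than $0.025$. Model 1 is thus excluded at this temperature. \emph{Of the four formulations, exactly two, Models 2 and F, can be realized over the whole deconfined phase.}

The change of sign can be located in the same way. The central values of $(e/T^4,p/T^4)$ are $(4.435,1.215)$ at $2.0\,T_{\text{c}}$ and $(4.49,1.309)$ at $2.3\,T_{\text{c}}$~\cite{gp}. The second line of the table and Eq.~(\ref{lip}) give $\hat p>1.23$ in the first case and $\hat p<1.29$ in the second. For these central values, the mass of Model F has a minimum between $2.0$ and $2.3\,T_{\text{c}}$. It was noticed in Ref.~\cite{bb} that the fitted masses of Models 1 and 2 cross near $2.27\,T_{\text{c}}$. Equation~(\ref{signs}) identifies this crossing with the minimum.

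Where the mass increases, $z>1$, and the velocity $d\omega/dk$ exceeds unity at large momenta. Model F remains an exact description of equilibrium there, but Model 2 should be preferred if the quasiparticles are to be propagated in time.

\section{Abundance of glueballs above $T_{\text{c}}$}
\label{sec:glue}

In Ref.~\cite{bb}, the scalar and pseudoscalar glueballs are found to be bound up to $1.13\,T_{\text{c}}$. Their mass rises from about 1.8 to 2.8~GeV, with $T_{\text{c}}=0.27$~GeV. A later $T$-matrix study finds bound states up to $1.3\,T_{\text{c}}$, and points out that color singlets are suppressed in the equation of state when the number of colors is large~\cite{lacroix}. The abundance of Ref.~\cite{bb} is a weight fitted to the lattice energy density. It is close to 100\% at $T_{\text{c}}$ and equal to 33\% at $1.13\,T_{\text{c}}$.

Let us add $g$ glueball states, with a mass $M(e)$, to the Hamiltonian (\ref{fixed}). The proofs of Secs.~\ref{ssec:ham} and \ref{ssec:exc} apply to each mass in turn. The glueballs then have the distribution $q(\omega/T)$, with rest energy $M_G=zM$, and no weight is left to adjust. Their share of the entropy is
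\begin{equation}
x_G=\frac{g}{16}\,\frac{\hat s(M_G/T)}{z^3\,s/T^3}.
\end{equation}
In Model 2, $z=1$. In any formulation with $W=0$ and $U\geq0$, including Model F, the inequalities $p_0\leq u/3$ and $u\leq e\leq Ts$ give $s/\beta=u+p_0\leq4Ts/3$, that is $z\geq3/4$. In all these cases, whatever the gluon mass,
\begin{equation}
\label{xG}
x_G\leq\frac{4g}{27}\,\frac{\hat s(M_G/T)}{s/T^3}.
\end{equation}

We take $g=2$ and the masses quoted above. At $T_{\text{c}}$ we have $M_G/T>6$. At $1.13\,T_{\text{c}}$ we have $M_G/T>9$ and $s/T^3>3.5$~\cite{ghpv}. Table~\ref{tab} then gives
\begin{equation}
x_G(T_{\text{c}}^+)<9\%,\qquad x_G(1.13\,T_{\text{c}})<0.5\% .
\end{equation}
A weaker bound needs no value of $M_G$. If a glueball is at least as heavy as a gluon, the monotonicity of $\hat s$ gives $x_G\leq g/(g+16)=1/9$. The weight fitted in Ref.~\cite{bb} therefore cannot be read as an equilibrium population of these two states. The bounds say nothing against their existence above $T_{\text{c}}$.

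\section{Conclusions and outlook}
\label{sec:conc}

We have solved the form-preserving formulation of Brau and Buisseret for every equation of state whose pressure lies below the Stefan-Boltzmann one, with or without a chemical potential. The solution is unique, and it follows from the lattice data point by point, without solving a differential equation.

We have also shown that a thermal mass requires no modification of statistical mechanics, provided that the entropy keeps its ideal form. Such a model is the exact thermodynamic limit of the Hamiltonian (\ref{fixed}), and $\beta T$ is the factor that renormalizes its excitation energies. This gives a criterion for choosing among formulations that fit the data equally well. Those that preserve only the energy or only the pressure fail it for the gluon plasma.

The Hamiltonian (\ref{fixed}) is nonlocal, as mean-field Hamiltonians are. It is built from the equation of state and is not derived from the Yang-Mills Lagrangian. We have not described its state at $T=T_{\text{c}}$ itself, nor treated formulations with $W<0$, and the glueball masses of Sec.~\ref{sec:glue} are inputs. A natural next step is to apply Eq.~(\ref{soln}) to the lattice equation of state of QCD at nonzero baryon density.

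\appendix

\section{Determination of $\beta(T)$ from a prescribed $m(T)$}
\label{app:ode}

It is proposed in Ref.~\cite{bb} to select the solution of Eq.~(\ref{ode}) by imposing $\beta(T_0)=1/T_0$ at a stationary point $T_0$ of the mass. We examine this prescription for a smooth positive $m(T)$ with $m''(T_0)\neq0$. In this appendix, primes denote derivatives with respect to $T$.

Let $v=\beta-1/T$ and $D=-\partial_\beta e_0>0$. Equation~(\ref{ode}) reads $v\,e'=\beta\sigma m'$, where
\begin{equation}
\label{eprime}
e'=D\,(T^{-2}-v')+m'\,\partial_me_0 .
\end{equation}
In particular, $v\neq0$ wherever $m'\neq0$. On each side of $T_0$, the graph of a solution is thus an orbit of the planar system
\begin{equation}
\dot T=v,\qquad \dot v=\frac{v}{T^2}+\frac{v\,\partial_me_0-\beta\sigma}{D}\,m'(T).
\end{equation}
The boundary condition requires this orbit to tend to the fixed point $(T_0,0)$. The linearized system has eigenvalues $y_\pm/T_0^2$ and eigenvectors $(1,y_\pm/T_0^2)$, with
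\begin{equation}
y_\pm=\frac{1\pm\sqrt{1-4\kappa}}{2},\qquad \kappa=\frac{T_0\,\sigma\,m''(T_0)}{c_0}.
\end{equation}
Here $c_0=D/T_0^2$ is the specific heat at constant mass. By Eq.~(\ref{eprime}), a solution tangent to an eigenvector has $e'(T_0)=c_0(1-y_\pm)$. The fixed point is hyperbolic, so the smooth nonlinear system has the same type as its linearization~\cite{cl}. There are three cases.
\begin{enumerate}
\item If $\kappa<0$, the fixed point is a saddle, and only the separatrices reach it. Since $y_+>1$ and $y_-<0$, exactly one solution has a positive specific heat.
\item If $0<\kappa\leq1/4$, it is a node. Every nearby orbit reaches it tangentially to an eigenvector, and $0<y_\pm<1$. On each side of $T_0$ there is a one-parameter family of solutions, all with a positive specific heat and a decreasing $\beta(T)$ near $T_0$.
\item If $\kappa>1/4$, it is a focus. The orbits cross the line $T=T_0$ infinitely often, and there is no solution.
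\end{enumerate}

The prescription thus works at a maximum of the mass and fails at a minimum. Suppose that the mass (\ref{explicit}) of a smooth equation of state has a nondegenerate minimum. A solution exists by construction, so the second case applies, and infinitely many other equations of state share the same $m(T)$ near $T_0$.

\section{Thermodynamic limit at nonzero chemical potential}
\label{app:mu}

Let $s(e,n)$ be concave and continuous on the domain ${\cal D}=\{e\geq e_g(n)\}$, where the ground-state energy density $e_g$ is finite and convex, with $e_g(0)=0$. We assume that $s$ vanishes on the boundary, that $0<s<\Sigma(e,n,0)$ inside, and that the solution of Eq.~(\ref{soln}) obeys $m/e\to0$ at large $e$ and fixed $n$. At boundary points other than the origin, we define $m$ by $e_F(n,m)=e$. For a state with charge density $n_j$, the eigenvalue of $\hat H$ is $Ve_j$, where
\begin{equation}
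e_j=\inf\{e>e_g(n_j):\ H_j(m(e,n_j))\leq Ve\}.
\end{equation}
We estimate ${\cal Z}=\sum_j\mathrm{e}^{-V(e_j-\mu n_j)/T}$.

For the lower bound, take an interior point $x=(e,n)$ and a mass $m_+$ slightly above $m(x)$. By continuity, $m(e,n')\leq m_+$ for $|n'-n|\leq\delta$ if $\delta$ is small. All states with $H_j(m_+)\leq Ve$ and $|n_j-n|\leq\delta$ then have $e_j\leq e$. The variance argument of Sec.~\ref{ssec:vol}, applied to both $H$ and $N$, shows that their number is at least $\exp[V\Sigma(x,m_+)+o(V)]$. Letting $\delta\to0$ and $m_+\to m(x)$ gives
\begin{equation}
\liminf V^{-1}\ln{\cal Z}\geq s(x)-(e-\mu n)/T.
\end{equation}

For the upper bound, take any $x\in{\cal D}$ and $\eta>0$. We claim that there are $\beta$, $\alpha$ and $m_-\geq0$ such that
\begin{equation}
\label{local}
\beta e-\alpha n+\psi(\beta,\alpha,m_-)<s(x)+\eta,
\end{equation}
and such that $m\geq m_-$ at all interior points near $x$. If $x$ is the origin or $m(x)=0$, we take $m_-=0$ and use $\Sigma(x,0)=0$. Otherwise, we choose $\beta$ and $\alpha$ nearly optimal in Eq.~(\ref{Sigman}) for the mass $m(x)$, and then $m_-$ slightly below $m(x)$. The strict inequality $\Sigma(x,m_-)>s(x)$ persists near $x$ by continuity, which proves the claim.

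The states whose $e_j$ and $n_j$ are within $\delta$ of $x$ thus obey $H_j(m_-)\leq V(e+\delta)$. By Eqs.~(\ref{riemann}) and (\ref{local}), their number is at most $\exp V[s(x)+2\eta]$ for small $\delta$. Since $e_g(n)\geq e_F(n,0)$, the set ${\cal D}\cap\{e\leq\Lambda\}$ is compact, and finitely many such neighborhoods cover it. Finally, $Ve_j\geq H_j(0)$, so the states with $e_j>\Lambda$ contribute at most
\begin{equation}
\exp V\left[-\frac{\Lambda}{2T}+\psi\left(\frac1{2T},\frac\mu T,0\right)\right],
\end{equation}
which is negligible for large $\Lambda$. We conclude that
\begin{equation}
\lim_{V\to\infty}\frac TV\ln{\cal Z}=\max_{\cal D}\,[Ts-e+\mu n]=p(T,\mu).
\end{equation}

If the maximum is reached at a single interior point, the same bounds show that $(e_j,n_j)$ concentrates there exponentially. The comparison (\ref{compare}) then holds with $\rho_j\propto\exp(-\beta H_j+\alpha Vn_j)$, up to an additional $O(\delta)V$ in the exponent. The quasiparticles therefore have the Bose and Fermi distributions with parameters $\beta$, $\alpha$ and $m$.

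\end{document}
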